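\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\la{\langle}
\def\ra{\rangle}
\def\vol{\mathrm{Vol}}
\def\tr{\operatorname{tr}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\HH{\mathcal{H}}
\def\NN{\mathcal{N}}
\def\I{\mathbf i}
\def\SL{\mathrm{SL}_2(\mathbb{C})}
\def\PSL{\mathrm{PSL}_2(\mathbb{C})}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{On the length conjecture for highly twisted knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Length Conjecture of Agarwal, Gang, Lee and Romo predicts that adding a thin strand $x$ to a hyperbolic knot multiplies its Kashaev invariant, in the limit, by minus the trace of the holonomy of $x$. We prove this for every $x$ and for a family of knots of unbounded volume. The knots arise from an arbitrary $4$-valent polyhedral graph by replacing each vertex with a long twist region, the directions of twisting being chosen to maximize an associated volume. The proof runs $x$ through a planar spin network and shows that the resulting $2\times2$ matrices converge to the changes of chart of a circle pattern. The quotient of the two invariants has a complete asymptotic expansion, which we characterize in the appendix.
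\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and basic definitions}

\subsection{The Length Conjecture}
The Volume Conjecture of Kashaev \cite{K} and Murakami and Murakami \cite{MM} extracts one number from the colored Jones polynomials of a hyperbolic knot. Agarwal, Gang, Lee and Romo \cite{AGLR} proposed that the lengths of all closed geodesics can be extracted too. One adds a second knot $x$, colored by the $2$-dimensional representation, and divides the invariant of the resulting link by that of the original knot. The quotient should converge to $\pm2\cosh(\ell/2)$, where $\ell$ is the complex length of $x$.

The conjecture was tested on the figure-eight knot in \cite{AGLR}, and Panitch and Romo \cite{PR} have recently studied it for twist knots. The quantum trace maps that enter its higher order terms were constructed in \cite{GY,PP}. To our knowledge it has not been proved for any family of knots of unbounded volume.

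One difficulty is that a single knot has infinitely many curves $x$, and the holonomy of each has to be recognized inside a state sum. We use an idea of Costantino, Gu\'eritaud and van der Veen \cite{CGV}. They run a strand of spin $\frac12$ around a face of a planar spin network and obtain a product of $2\times2$ matrices, whose limits describe the corresponding face of a hyperbolic polyhedron. The Schl\"afli formula and rigidity then single out the geometric solution, provided that certain quotients of brackets converge, which they assume. Here the strand follows an arbitrary path, over and under the network. Our networks evaluate to sums of positive terms, so the convergence can be proved.

\subsection{Framework, notation, and results}

\subsubsection{On templates and their polyhedra}
\begin{definition}[Template]
A \emph{template} is a simple, $3$-connected, $4$-valent graph $G\subset S^2$ with a choice, at each vertex, of two opposite corners. These are the \emph{side} corners, and the other two are the \emph{end} corners.
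\end{definition}

Let $G$ have $c$ vertices and let $t\in\Z^c$. Replace the $i$-th vertex by a \emph{box} containing $t_i$ half twists, with the row of bigons running from one end corner to the other. This gives a link $K(t)\subset S^3$.

Stretch each vertex of $G$ into an edge separating its two side corners. The result is a trivalent graph $\Gamma$, which is again $3$-connected. By the Koebe--Andreev--Thurston theorem (see \cite{BS}) there is a right-angled ideal polyhedron $P$ with a \emph{white} face for each face of $G$, a \emph{shaded} triangle for each vertex of $\Gamma$, and an ideal vertex for each edge of $\Gamma$.

\begin{definition}[Maximal template]
A template is \emph{maximal} if $\vol(P)$ is largest among the $2^c$ templates with the same graph $G$.
\end{definition}

\subsubsection{Invariants, statement of the conjecture and the main results}
Let $\I=\sqrt{-1}$, $n=N-1$, $A=-\exp(\frac{\pi\I}{2N})$ and $q=A^2$. For a framed link $x\subset S^3\setminus K$, take the Kauffman bracket of $K\cup x$ with the $n$-th Jones--Wenzl projector on each component of $K$. Divide it by the bracket of the $n$-colored unknot and evaluate at $A$. We denote the result by $\la K,x\ra_N$. Up to a phase, $\la K,\emptyset\ra_N$ is the Kashaev invariant.

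\begin{conjecture}[Length Conjecture \cite{AGLR}]\label{conj}
Let $K$ be a hyperbolic knot and let $x\subset S^3\setminus K$ be a knot whose holonomy has complex length $\ell$. Then $\la K,x\ra_N/\la K,\emptyset\ra_N$ has an asymptotic expansion in powers of $1/N$, with leading term $\pm2\cosh(\ell/2)$.
\end{conjecture}

\begin{theorem}\label{teo:main}
For every maximal template there is a constant $T$ such that the following holds when all $|t_i|\geq T$. The link $K=K(t)$ is hyperbolic, and there is a discrete faithful representation $\rho:\pi_1(S^3\setminus K)\to\SL$, with trace $-2$ on meridians, such that for every framed link $x=x_1\cup\dots\cup x_m$ in $S^3\setminus K$,
$$\frac{\la K,x\ra_N}{\la K,\emptyset\ra_N}\sim\sum_{k\geq0}\frac{c_k(x)}{N^k},\qquad c_0(x)=\prod_{j=1}^m\bigl(-\tr\rho(x_j)\bigr).$$
\end{theorem}

Every graph $G$ carries a maximal template. If two components of $K(t)$ meet in a box, changing the parity of $t_i$ joins them, so $K(t)$ is a knot for suitable parities. Its volume tends to $2\vol(P)$ as $T\to\infty$, and $\vol(P)$ grows linearly with $c$ by \cite{At}. Hence Conjecture \ref{conj} holds for knots of arbitrarily large volume.

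The higher coefficients are determined by a rigidity property.

\begin{theorem}\label{teo:rigid}
For $K$ as above there is a framed link $g_1\cup\dots\cup g_s\subset S^3\setminus K$ such that $\Phi(x)=\sum_kc_k(x)\hbar^k$ is the only $\C[[\hbar]]$-valued invariant of framed links in $S^3\setminus K$ with the following properties.
\begin{enumerate}
\item[a.] It satisfies the Kauffman relations at $A=-\exp(\pi\I\hbar/2)$, and $\Phi(\emptyset)=1$.
\item[b.] Adding a small meridian of $K$ multiplies $\Phi$ by $2$.
\item[c.] $\Phi\bigl(\prod_j(g_j-c_0(g_j))^{m_j}\bigr)\to0$ in the $\hbar$-adic topology as $\sum m_j\to\infty$. Here powers denote parallel copies.
\end{enumerate}
In particular $c_k(x)/(\pi\I)^k$ lies in the field generated by the traces of $\rho$.
\end{theorem}

Two things are not proved here. First, Conjecture \ref{conj} remains open for general hyperbolic knots, and even for templates that are not maximal. Maximality is used only in Proposition \ref{prop:dominant}. Second, \cite{AGLR} also predicts the higher coefficients by means of a state integral. Theorem \ref{teo:rigid} reduces that prediction to checking a--c for the state integral, which we do not do.

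\subsubsection{Plan of the paper}
Section \ref{sec:geom} contains the hyperbolic geometry. In Section \ref{sec:flow} we write the bracket in terms of positive sums. In Section \ref{sec:matrices} we insert the strand $x$ and identify its matrices. Theorem \ref{teo:main} is proved in Section \ref{sec:proof} and Theorem \ref{teo:rigid} in Appendix \ref{sec:rigid}.

\section{Geometry of templates}\label{sec:geom}
Let $\HH$ be the handlebody obtained by removing the boxes and the edges of $G$ from $S^3$. Keep $t_i \bmod 2$ half twists in the $i$-th box, add a circle $\gamma_i$ around its two strands, and let $X$ be the complement of this augmented link. Then $S^3\setminus K(t)$ is a Dehn filling of $X$.

Agol and D.~Thurston showed that $X$ is hyperbolic and is made of two copies of $P$ (see \cite[\S2]{FP}). Cutting $X$ along the twice-punctured discs bounded by the $\gamma_i$ gives $\HH$, as the double of $P$ along its white faces. So the holonomy of $X$ restricts on $\pi_1(\HH)$ to the \emph{reflection representation}: a loop piercing $S^2$ through the faces $f_1,\dots,f_{2k}$ is sent to $r_{f_1}\cdots r_{f_{2k}}$, where $r_f$ is the reflection in the plane of $f$.

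\subsection{Cutting off the pyramids}
Let $\Lambda(x)=-\int_0^x\log|2\sin u|\,\mathrm{d}u$. Put at infinity the vertex of $P$ that comes from the $i$-th box. Its four neighbors are then the corners of a rectangle, so they span a plane $v_i$. This plane cuts off a pyramid. The dihedral angles at its base are some $\alpha_i^*\in(0,\frac\pi2)$ along the white faces and $\frac\pi2-\alpha_i^*$ along the shaded ones. Its volume is $Q(\alpha^*_i)$, where
$$Q(\alpha)=2\Lambda(\alpha)+2\Lambda(\tfrac\pi2-\alpha).$$

Removing all the pyramids leaves a convex ideal polyhedron. It has a vertex $\xi_e$ for each edge $e$ of $G$, the white faces $f$, the quadrilaterals $v_i$, and an edge for each corner $\kappa=(i,f)$ of $G$. Set
$$\beta_\kappa=\pi-\alpha_i\ \text{ for a side corner},\qquad \beta_\kappa=\alpha_i\ \text{ for an end corner}.$$
The dihedral angles of this polyhedron are the $\beta_\kappa$ for $\alpha=\alpha^*$. By Rivin's theorem \cite{Ri2}, for $\alpha$ near $\alpha^*$ there is an ideal polyhedron $P_\alpha$ with the same combinatorics and with angles $\beta_\kappa$. The two white faces through $\xi_e$ bound circles that are tangent at $\xi_e$, since a side angle and an end angle add up to $\pi$. So $P_\alpha$ also has a reflection representation, in which the meridians of the edges are parabolic.

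Fix an edge $e_0$ of $G$. Call its two faces \emph{outer} and the other faces of $G$ \emph{inner}. Let $\Delta$ be the polytope of pairs $(\alpha,\varphi)$ with $\alpha\in[0,\pi]^c$ and $0\leq\varphi_\kappa\leq\beta_\kappa$, such that the $\varphi_\kappa$ add up to $\pi$ around each box and each inner face, and vanish at the corners of the outer faces. At an endpoint of $e_0$ these conditions force $\varphi_\kappa=\beta_\kappa$ at both inner corners. We call the remaining inner corners \emph{free}. Define
$$V(\alpha,\varphi)=\sum_\kappa\bigl(\Lambda(\varphi_\kappa)+\Lambda(\beta_\kappa-\varphi_\kappa)\bigr).$$

Place $\xi_{e_0}$ at infinity. The faces of $P_\alpha$ not containing it project to a tiling of a convex polygon, whose interior edges are the free corners. In particular:
\begin{equation}\label{eq:connected}
\text{the free corners form a connected graph on these faces.}
\end{equation}
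Each tile is inscribed in a circle, whose curvature we denote by $y_f$ or $y_{v_i}$. For an inner corner $\kappa=(i,f)$, let $2\varphi_\kappa(\alpha)$ be the angle subtended by the edge $\kappa$ in the circle of $f$. If $\kappa$ is free, the angle subtended in the circle of $v_i$ is $2(\beta_\kappa-\varphi_\kappa)$. Computing the length of the chord in both circles gives
\begin{equation}\label{eq:sines}
\frac{\sin(\beta_\kappa-\varphi_\kappa)}{\sin\varphi_\kappa}=\frac{y_{v_i}}{y_f}.
\end{equation}
Thus $(\alpha,\varphi(\alpha))\in\Delta$, with $0<\varphi_\kappa<\beta_\kappa$ at free corners. Coning the tiles to infinity gives $V(\alpha,\varphi(\alpha))=\vol(P_\alpha)$. We write $\varphi^*=\varphi(\alpha^*)$.

\subsection{The maximum of the volume function}
The concavity argument below is Rivin's \cite{Ri1}.

\begin{proposition}\label{prop:max}
For every template, the function $V+\sum_iQ(\alpha_i)$ on $\Delta\cap\{\alpha_i\leq\frac\pi2\}$ has a unique maximum, at $(\alpha^*,\varphi^*)$. This maximum is nondegenerate and equals $\vol(P)$.
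\end{proposition}
\begin{proof}
Around each box $\sum_\kappa\Lambda(\pi-\beta_\kappa)=0$. So $V$ is the sum of the volumes of ideal tetrahedra with angles $(\varphi_\kappa,\beta_\kappa-\varphi_\kappa,\pi-\beta_\kappa)$. Each volume is concave, with negative definite Hessian where the three angles are positive. Also $Q''<0$ on $(0,\frac\pi2)$. It remains to show that $(\alpha^*,\varphi^*)$ is a critical point.

By \eqref{eq:sines}, $\partial V/\partial\varphi_\kappa=\log y_{v_i}-\log y_f$ at a free corner. This annihilates all variations that preserve the sums around boxes and faces, so $\varphi(\alpha)$ is critical for fixed $\alpha$.

Now differentiate $\vol(P_\alpha)+\sum Q(\alpha_i)$ with the Schl\"afli formula for ideal polyhedra \cite{Mi}. At $\alpha^*$ the pieces fit together, so a base edge has the same truncated length in $P_{\alpha^*}$ and in its pyramid. Its two dihedral angles have constant sum, and the other angles of the pyramids are constant. Hence the derivative vanishes.
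\end{proof}

For $\alpha\in[0,\pi]$ and $w\in[-\pi,\pi]$ put
$$U(\alpha,w)=2\Lambda(\alpha)+\Lambda\bigl(\tfrac\pi2-\alpha+\tfrac w2\bigr)+\Lambda\bigl(\tfrac\pi2-\alpha-\tfrac w2\bigr).$$

\begin{proposition}\label{prop:dominant}
For a maximal template, $V+\sum_iU(\alpha_i,w_i)\leq\vol(P)$ on $\Delta\times[-\pi,\pi]^c$, with equality only at $(\alpha^*,\varphi^*,0)$.
\end{proposition}
\begin{proof}
The derivative $\partial_wU$ has the sign of $-\sin2\alpha\,\sin w$. For $0<\alpha<\frac\pi2$ we get $U\leq U(\alpha,0)=Q(\alpha)$, with equality only at $w=0$. For $\alpha=0$ and for $\alpha\geq\frac\pi2$ we get $U\leq U(\alpha,\pi)=0$.

Exchanging the side and end corners of a box replaces $\alpha_i$ by $\pi-\alpha_i$, and $Q(\pi-\alpha)=-Q(\alpha)$. Apply Proposition \ref{prop:max} to all $2^c$ templates on $G$. It shows that $V+\sum|Q(\alpha_i)|\leq\vol(P)$ on $\Delta$, and that all $Q(\alpha_i)\neq0$ in case of equality. Since $U\leq|Q|$, the inequality follows. Equality forces $\alpha_i<\frac\pi2$ and $w_i=0$ for all $i$.
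\end{proof}

\section{Flow formulation of $\la K,x\ra_N$}\label{sec:flow}
Let $\{j\}=2\sin(\pi j/N)$ and $\{j\}!=\{1\}\cdots\{j\}$. For $0\leq j\leq n$ we have $\{j\}!\,\{n-j\}!=\{n\}!=N$. In particular the quantum binomials $\qbin nj$ all equal $1$.

\subsection{Planar networks}
A \emph{network} $\NN$ is a connected graph in $S^2$ whose vertices are $n$-th Jones--Wenzl projectors and whose edges are bands of $a$ parallel strands, $0\leq a\leq n$. The bands at a vertex form two consecutive groups of $n$ strands each. One band of $n$ strands, lying between two distinct \emph{outer} faces, is distinguished. Cutting it gives a multiple of the projector, and we denote the scalar by $\la\NN\ra$. For a band of $a$ strands put $b=n-a$ and
$$E_b(y,y')=\sum_{m+m'=b}\frac{y^m\,y'^{\,m'}}{\{m\}!\,\{m'\}!}.$$

\begin{theorem}\label{teo:flow}
Let $\NN$ have $F$ faces. Give each face $f$ a variable $y_f$, and set the two outer variables to $0$. Then $\la\NN\ra$ is $N^{F-2}$ times the coefficient of $\prod_{f\ \mathrm{inner}}y_f^{\,n}$ in $\prod_{\mathrm{bands}}E_b(y_f,y_{f'})$, where $f,f'$ are the faces along the band.
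\end{theorem}

Similar constraints occur in Kashaev's state sum \cite{Yo}. For the tetrahedron one recovers the sum of fourth powers of quantum binomials used in \cite{Va}.

\begin{proof}
We use the standard state model for Temperley--Lieb diagrams \cite{FK}, written in terms of heights. Cut the distinguished band and send its ends to infinity. A state gives an integer height $h$ to each region between the strands. Heights change by $\pm1$ across a strand, and the outer faces have heights $0$ and $n$. A \emph{cusp} is a corner between consecutive legs on one side of a projector. Put $u=e^{-\pi\I}q$, so that $u+u^{-1}$ is the value of a loop. The weight of a state is the product of the following factors.
\begin{itemize}
\item A region with $k$ cusps contributes $u^{-h(\chi-k/2)}$. Here $\chi$ is its Euler characteristic if it is bounded, and $\chi=0$ for the outer faces. The strips going to infinity contribute $1$.
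\item A projector with heights $h',h''$ on its left and right contributes
$$q^{\frac12\sum_{\rm cusps}h-\frac{n-1}2(h'+h'')},$$
divided by a binomial $\qbin nj=1$.
\end{itemize}
The first factor is the usual turning weight. The second is the matrix entry of the projector. It is killed by caps because $q^{h/2}u^{-h/2}=e^{\pi\I h/2}$ changes sign when $h$ changes by $2$.

Consider a band of $a$ strands between heights $h$ and $h'$. Each strip inside it has two cusps. Summing over the heights of these strips gives
$$q^{(a-1)(h+h')/2}\qbin ak,\qquad k=\tfrac12(a+h'-h).$$
This is also correct for $a=0$. Now collect the powers of $q^h$ that belong to an inner face with $k$ cusps and $l$ other corners. The face has $k+l$ bands and $q^N=e^{\pi\I}$, so with $y=q^{-h}$ we get
$$q^{h\left(\sum\frac{a-1}2+\frac k2-\frac{n-1}2l\right)}u^{-h(1-k/2)}=y^{-n+\sum b/2}.$$
For an outer face the same computation gives $y^{\sum b/2}$.

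Next, $\qbin ak=\{k+1\}\cdots\{k+b\}/\{b\}!$. Here $\{k+j\}=Z_j+Z_j^{-1}$ with $Z_j=q^{j-(b+1)/2+(h'-h)/2}$. The $q$-binomial theorem turns this into
$$(yy')^{b/2}\qbin ak=E_b(y,y').$$
The product formula also shows that $E_b(y,y')$ vanishes when $k$ is congruent modulo $N$ to none of $0,\dots,a$. Therefore
$$\la\NN\ra=\sum_h\ \prod_{f\ \mathrm{inner}}y_f^{-n}\prod_{\mathrm{bands}}E_b(y_f,y_{f'}).$$

We may let each inner height run freely over its parity class modulo $2N$. Indeed, a nonzero term determines a jump in $[-a,a]$ across each band. The total jumps along the two sides of a projector lie in $[-n,n]$ and are congruent modulo $2N$, so they are equal. Thus the term comes from a unique integer height function.

The sum over a height now selects the monomials whose degree in $y_f$ is congruent to $n$ modulo $N$, hence at least $n$. By Euler's formula, $\prod E_b$ is homogeneous of degree $\sum b=n(F-2)$. So all inner degrees equal $n$ and both outer degrees equal $0$. Each of the $F-2$ sums contributes a factor $N$.
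\end{proof}

\subsection{Twist regions}
For $0\leq p\leq n$, let $D_p$ be the planar tangle between the four projectors of a box that has $p$ strands along each side corner and $n-p$ strands along each end corner. Putting $D_{p_i}$ in the $i$-th box, and cutting along $e_0$, defines a network $\NN_p$. It has one square face $v_i$ in each box. Its band at the corner $\kappa$ has $b_\kappa=n-p_i$ for a side corner and $b_\kappa=p_i$ for an end corner.

\begin{definition}[Flows]
A \emph{flow of defect} $\lambda$ is a family of integers $0\leq\mu_\kappa\leq b_\kappa$ that add up to $n$ around each box and to $n-\lambda_f$ around each inner face $f$ of $G$, and vanish at outer corners. Its weight is
$$W(p,\mu)=N^{2c}\prod_\kappa\frac1{\{\mu_\kappa\}!\,\{b_\kappa-\mu_\kappa\}!}.$$
\end{definition}

By Theorem \ref{teo:flow}, $\la\NN_p\ra$ is the total weight of the flows of defect $0$. Let $\omega_j=q^{2j+1}+q^{-2j-1}$. For a framed link $x\subset\HH$ and $w\in\C^c$ define
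$$B_x(w)=\sum_p\la\NN_p\cup x\ra\prod_{i=1}^c\frac{\prod_{j=0}^{p_i-1}(\omega_j+2\cos w_i)}{\{p_i\}!^2}.$$
The next statement is a contour integral form of the twist formulas of Masbaum \cite{Ma}.

\begin{proposition}\label{prop:twist}
There is a constant $C\neq0$, depending on $N$ and $t$ but not on $x$, such that
\begin{equation}\label{eq:integral}
\la K(t),x\ra_N=C\int B_x(w)\prod_{i=1}^c\frac{e^{\I N(t_iw_i^2/4\pi+w_i)}\sin w_i}{\bigl(1+(-1)^Ne^{\I Nw_i}\bigr)^2}\,\mathrm{d}w_i .
\end{equation}
Each $w_i$ runs from $-\pi$ to $\pi$ in the upper half plane. For $x=\gamma_i$ one may instead integrate $2\cos w_i\,B_\emptyset(w)$.
\end{proposition}
\begin{proof}
Work first at $A=-e^{\I\eta/2}$, with $\eta$ generic and close to $\pi/N$, and read $\{j\}$ as $2\sin j\eta$. Fuse the two strands of a box into the colors $2k$, $0\leq k\leq n$. Let $\Omega$ act on the color $2k$ by $\omega_k$, so that the circle $\gamma_i$ acts as $-\Omega$.

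The tangle $D_p$ acts on the color $2k$ by $0$ if $k>p$, and otherwise by the quotient of theta graphs $\theta(n,n,2k)/\theta(p,p,2k)$. The formula for $\theta$ in \cite{KL} gives
$$D_p=\Bigl(\frac{\{p\}!}{\{n\}!}\Bigr)^2\prod_{j=p+1}^n(\omega_j-\Omega).$$
A half twist acts on the color $2k$ by $(-1)^{n-k}A^{2k(k+1)-n(n+2)}$. Up to a factor independent of $k$ this is $\exp(\I w^2/4\eta)$, where $w=(2k+1)\eta-\pi$ and $\omega_k=-2\cos w$. It is even in $w$. So $t$ half twists act as a constant times $g(\Omega)$, where $g(z)=\exp(\I tw^2/4\eta)$ is a holomorphic function of $z=-2\cos w$ on $\C\setminus[2,\infty)$.

Newton's interpolation formula at the nodes $\omega_n,\dots,\omega_0$ reads
$$g(\Omega)=(-1)^n\{n\}!^2\sum_p\frac{D_p}{2\pi\I}\oint\frac{\prod_{j<p}(\omega_j-z)}{\{p\}!^2}\,\frac{g(z)\,\mathrm{d}z}{\prod_{j=0}^n(z-\omega_j)}.$$
Both sides are continuous at $\eta=\pi/N$. There
$$\prod_{j=0}^n(z-\omega_j)=2+2(-1)^N\cos Nw=(-1)^Ne^{-\I Nw}\bigl(1+(-1)^Ne^{\I Nw}\bigr)^2.$$
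Take a contour through $z=2$ and use $w$ as variable. For the last assertion replace $g(z)$ by $-zg(z)$.
\end{proof}

\section{Transfer matrices associated to a thin strand}\label{sec:matrices}
Let $R\subset S^2$ be the union of the inner faces, the edges other than $e_0$, and thin collars of these edges in the outer faces. The boxes are not part of $R$. This region is connected, because the dual of $G$ is $3$-connected. A \emph{reduced diagram} is a union of disjoint simple closed curves in $R$, each meeting some edge, with over or under information at each crossing with an edge.

The tangles in the boxes are trivial, so every link in $S^3\setminus K(t)$ can be pushed into $\HH$. The handlebody $\HH$ has a spine with one arc through each face of $G$, and this spine can be drawn over $R$. So every link has a diagram in $R$. Resolving its crossings shows that reduced diagrams span the skein modules of $\HH$ and of $S^3\setminus K(t)$.

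\subsection{Expansion of the bracket}
Let $x$ be an oriented reduced diagram. The edges of $G$ cut $x$ into arcs, and the arcs cut each face of $G$ into regions. The adjacency graph of these regions is a tree. We root it at the region containing a fixed corner of the face. In an outer face, all corners lie in the root region.

\begin{proposition}\label{prop:states}
There is a finite set of \emph{states} $\sigma$, with data $c_\sigma\in\{\pm1,\pm\I\}$, $e_\sigma\in\Z$ and integer vectors $\lambda_\sigma,a_\sigma$, all independent of $N$ and $p$, such that $\sum_f\lambda_{\sigma,f}=0$ and
$$\la\NN_p\cup x\ra=\sum_\sigma c_\sigma q^{e_\sigma/2}\sum_{\mu\ \mathrm{of\ defect}\ \lambda_\sigma}q^{a_\sigma\cdot\mu}\,W(p,\mu).$$
\end{proposition}
\begin{proof}
Put a projector on the edge on both sides of each crossing. All but two of the resolutions of the crossing are killed by these projectors. The two that survive have coefficients $A^{\pm n}$. In each of them the two ends of $x$ enter different projectors, and a band of $n-1$ strands joins the projectors. The results are networks, so Theorem \ref{teo:flow} applies, with one variable for each region. The number of faces has increased by the number of arcs.

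\emph{Arcs.} An arc is a band of one strand, and
$$N\,E_{n-1}(y,y')=\sum_{m+m'=n-1}\{m+1\}\,y^my'^{\,m'}.$$
Let $y'$ be the variable of a leaf of the tree and $y$ that of its parent. For a polynomial $g=\sum g_jy'^{\,j}$, the coefficient of $y'^{\,n}$ in $NE_{n-1}(y,y')g(y')$ is
\begin{equation}\label{eq:arc}
\sum_{j=1}^n\{j\}g_jy^{j-1}\equiv\sum_{\tau=\pm1}\frac{\tau}{\I y}\,g(q^\tau y)\pmod{y^N}.
\end{equation}
Multiples of $y^N$ do not affect the coefficient we want. So we can eliminate the leaves one by one. Each arc then carries a sign $\tau$ and the weight $\tau/\I y$, and every region of a face $f$ has variable $y_f$ times a power of $q$. Let $y^+$ and $y^-$ be the variables to the left and to the right of an arc. Define its \emph{spin} $s=\pm1$ by $y^+=q^sy^-$.

\emph{Crossings.} We have $E_1(y,y')=(y+y')/\{1\}$ and $A^{n}=(-1)^n\I q^{-1/2}$. The signs $(-1)^n$ cancel, since a closed curve meets an even number of edges. Consider an overcrossing from an arc with data $(y^\pm,s)$ to an arc with data $(y'^\pm,s')$. Its two resolutions together contribute
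\begin{multline}\label{eq:over}
\frac{\I}{\{1\}}\Bigl(q^{-1/2}(y^-+y'^+)-q^{1/2}(y^++y'^-)\Bigr)\\
=q^{1/2}y^-\,\mathbf 1_{s=+}+q^{-1/2}y'^-\,\mathbf 1_{s'=-}.
\end{multline}
The large factor $1/\{1\}$ has cancelled. An undercrossing similarly contributes
\begin{equation}\label{eq:under}
q^{-1/2}y^-\,\mathbf 1_{s=-}+q^{1/2}y'^-\,\mathbf 1_{s'=+}.
\end{equation}

A state consists of a spin on each arc and one nonzero term of \eqref{eq:over} or \eqref{eq:under} at each crossing. It contributes a Laurent monomial of total degree $0$ in the $y_f$, and it multiplies the variable at each corner $\kappa$ by a power $q^{a_\kappa}$.

Give both outer faces the variable $y_0$. No outer corner is affected by the spins, and \eqref{eq:arc} preserves polynomials. So the sum over the spins in the collars is a polynomial in $y_0$. Setting $y_0=0$ amounts to keeping the states of degree $0$ in $y_0$. If such a state has monomial $\prod y_f^{\lambda_f}$, extracting the coefficient of $\prod y_f^n$ gives the flows of defect $\lambda$.
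\end{proof}

\subsection{The limit matrices are holonomies}
Define the \emph{symbol} of $x$ by
$$S(x;y,\varphi)=\sum_\sigma c_\sigma\,y^{\lambda_\sigma}e^{\I a_\sigma\cdot\varphi}.$$
For adjacent white faces $f,f'$ of $P_\alpha$, let $M_{ff'}\in\SL$ be the lift of the parabolic $r_fr_{f'}$ that has trace $-2$. For a loop drawn in $R$, let $\tilde\rho_\alpha$ be the product of the $M_{ff'}$ over its undercrossings from $f$ to $f'$. This is a representation of the fundamental group of $R\times\R$ minus the edges. It lifts the reflection representation of $P_\alpha$.

The next proposition plays the role of the face equations of \cite{CGV}. The appearance of holonomies in limits of $R$-matrices goes back to Kashaev and Reshetikhin \cite{KR}.

\begin{proposition}\label{prop:holonomy}
Let $y_f$ be the curvatures of the circles of $P_\alpha$ and let $\varphi=\varphi(\alpha)$. After replacing $P_\alpha$ by its mirror image if necessary,
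$$S(x;y,\varphi)=\prod_j\bigl(-\tr\tilde\rho_\alpha(x_j)\bigr)$$
for every reduced diagram $x=x_1\cup\dots\cup x_m$.
\end{proposition}
\begin{proof}
The symbol is a product over the components, so let $x$ be one curve, with $k$ crossings. We keep all states and take $y_0>0$. In each collar we replace the line of the outer face by a circle of curvature $y_0$, externally tangent to the adjacent circle at $\xi_e$. At the end we let $y_0\to0$.

For an arc in a face $f$, let $\phi$ be the sum of the $\varphi_\kappa$ over the corners of $f$ to its left. In a collar, let $\phi=\pi$ if the root is on the left and $\phi=0$ otherwise. In both cases the angles on the two sides add up to $\pi$. So by \eqref{eq:arc} the arc has weight $s\,e^{\I s\phi}/\I y_f$, whichever side contains the root.

Combine the factor $s/\I y_f$ with the next crossing. By \eqref{eq:over} and \eqref{eq:under}, the symbol is the trace of a product along $x$. Arcs contribute $\mathrm{diag}(e^{\I\phi},e^{-\I\phi})$. Overcrossings and undercrossings from $f$ to $f'$ contribute respectively
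$$Y=\frac1{\I\sqrt{yy'}}\begin{pmatrix}y&y+y'\\0&-y'\end{pmatrix},\qquad
Y'=\frac1{\I\sqrt{yy'}}\begin{pmatrix}y'&0\\-y-y'&-y\end{pmatrix},$$
where $y=y_f$ and $y'=y_{f'}$. All these matrices have determinant $1$.

Let $C_f$ be the center of the circle of $f$. For an edge $e$ of $f$ consider the chart $\zeta_{f,e}(z)=(z-C_f)/(C_f-\xi_e)$. For one of the two orientations of the circle pattern, the matrix of an arc is the change between the charts at its two ends. Since the circles of $f$ and $f'$ are externally tangent at $\xi_e$,
$$\zeta_{f,e}=-(y\,\zeta_{f',e}+y+y')/y'.$$
So $Y$ is also a change of chart.

Suppose first that $x$ has only overcrossings. Then the product is $\pm\mathrm{Id}$, and its upper left entry is $\I^{-k}e^{\I\sum\phi}$. Orient $x$ so that the disc not containing $e_0$ is on its left. Let this disc contain $c'$ boxes and be cut by $G$ into $F'$ pieces. Euler's formula gives $F'=1+c'+k/2$. A piece bounded by $j$ arcs contributes $(j-1)\pi$ plus its corner angles to $\sum\phi$. This holds for $j=0$ as well. Hence
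$$\sum\phi=\pi(k-F'+c')=\pi(k/2-1),$$
and the product is $-\mathrm{Id}$.

Finally, $Y'$ is the conjugate of $Y$ by the inversion $\zeta\mapsto1/\bar\zeta$. So $Y'Y^{-1}$ represents $r_fr_{f'}$ in the chart $\zeta_{f,e}$. A direct computation gives $\tr(Y'Y^{-1})=-2$. Each undercrossing therefore inserts a factor $M_{ff'}$, and the full product is conjugate to $-\tilde\rho_\alpha(x)$.
\end{proof}

\section{Proof of Theorem \ref{teo:main}}\label{sec:proof}
From now on the template is maximal. The analysis follows Ohtsuki's use of Poisson summation \cite{Oh}, which J.~Murakami \cite{Mu} applied to double twist knots after fusing their twist regions.

\subsection{Asymptotic behavior of the flow sums}
\begin{lemma}\label{lem:asymp}
For every small $\delta>0$ there are $\epsilon,\eta>0$ such that the following holds for all links $x\subset\HH$.
\begin{enumerate}
\item[a.] Uniformly for $|w_i|\leq2\delta$,
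$$B_x(w)\sim C_N\,e^{N(\vol(P)/\pi+\psi(w))}\sum_{k\geq0}b_{x,k}(w)N^{-k}.$$
Here $C_N$ is independent of $x$ and $\log|C_N|=o(N)$. The functions $\psi$ and $b_{x,k}$ are holomorphic, and $b_{\emptyset,0}$ does not vanish. The function $\psi$ is even in each $w_i$, and
$$\psi(w)=-\frac1{4\pi}\sum_i\tan(\alpha^*_i)\,w_i^2+O(|w|^4).$$
\item[b.] If $|\re w_i|\leq\pi$ and $|\im w_i|\leq\eta$ for all $i$, and $|\re w_i|\geq\delta$ for some $i$, then $|B_x(w)|\leq e^{N(\vol(P)/\pi-\epsilon)}$ for large $N$.
\item[c.] There are representations $\rho_w:\pi_1(\HH)\to\SL$, whose characters depend holomorphically on $w$, with $b_{x,0}(w)/b_{\emptyset,0}(w)=\prod_j(-\tr\rho_w(x_j))$. They have trace $-2$ on the meridians of the edges, and $\rho_0$ lifts the reflection representation of $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a and b we may assume that $x$ is reduced, and expand it by Proposition \ref{prop:states}. Put $\alpha=\pi p/N$ and $\varphi=\pi\mu/N$. The limit points of these pairs lie in $\Delta$. We have
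\begin{equation}\label{eq:factor}
\omega_j+2\cos w=\prod_\pm2\sin\Bigl(\frac\pi2+\frac{\pi(j+\frac12)}N\pm\frac w2\Bigr).
\end{equation}
Compare the logarithms of all the products with integrals. This bounds each term of $B_x(w)$ by
$$\exp\frac N\pi\Bigl(V(\alpha,\varphi)+\sum_iU(\alpha_i,\re w_i)+o(1)\Bigr),$$
where $o(1)$ tends to $0$ uniformly as $N\to\infty$ and $\im w\to0$. There are polynomially many terms, so Proposition \ref{prop:dominant} gives b. For small $w$ it also allows us to discard all terms outside a small ball around $(\alpha^*,\varphi^*)$.

Choose a spanning tree of the graph in \eqref{eq:connected}. The $p_i$ and the $\mu_\kappa$ at the free corners outside the tree are integer coordinates for the flows of any given defect. Let $u\in\frac\pi N\Z^d$ be the rescaled coordinates. The flows of defect $\lambda$ are the $\mu+\nu$, where $\mu$ has defect $0$ and $\nu$ is a vector supported on the tree and linear in $\lambda$.

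Faddeev's quantum dilogarithm provides a holomorphic function $s_N$ on $0<\re z<\pi$ with
$$s_N\bigl(z+\tfrac\pi{2N}\bigr)=2\sin z\cdot s_N\bigl(z-\tfrac\pi{2N}\bigr).$$
Its logarithm has a locally uniform asymptotic expansion in $1/N$, with leading term $-\frac N\pi\Lambda(z)$; see \cite[Appendix A]{Oh}. In our ball every nonconstant factorial, and every product of factors \eqref{eq:factor}, is a quotient of values of $s_N$. So up to a constant the summand is exactly $e^{f_N(u,w)}$, with $f_N$ holomorphic and
$$f_N\sim Nf+f^{(0)}+N^{-1}f^{(1)}+\cdots,\qquad f=\frac1\pi\Bigl(V+\sum U\Bigr).$$
By Proposition \ref{prop:max}, $f(\cdot,0)$ has a nondegenerate maximum at the center of the ball.

Insert a smooth cutoff equal to $1$ on a smaller ball, and apply Poisson summation. The mode $k\in\Z^d$ is the integral of the summand against $e^{-2\I Nk\cdot u}$. If $k\neq0$, integrate by parts $d+1$ times to make the modes summable. Then move the contour to $u-\I\varepsilon\theta(u)k/|k|$, where $\theta$ is a bump function equal to $1$ near the center and supported where the cutoff is $1$. This gains $e^{-2N\varepsilon\theta|k|}$, while $\re f$ increases by $O(\varepsilon^2\theta^2+|w|)$. So for small $\varepsilon$, and then small $\delta$, the nonzero modes are exponentially smaller than the zero mode.

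The saddle point method applied to the zero mode gives a. The function $\vol(P)/\pi+\psi(w)$ is the critical value of $f(\cdot,w)$. It is even in each $w_i$, as $U$ is. Its quadratic part comes from $\partial_w^2U(\alpha,0)=-\frac12\tan\alpha$.

For real $w$ the critical point has the form $(\alpha,\varphi(\alpha))$. At that point \eqref{eq:sines} gives
$$\frac{W(p,\mu+\nu)}{W(p,\mu)}\longrightarrow\prod_\kappa\Bigl(\frac{y_{v_i}}{y_f}\Bigr)^{\nu_\kappa}=\prod_fy_f^{\lambda_f}.$$
Hence $\chi_w(x):=b_{x,0}/b_{\emptyset,0}$ is the symbol of $x$. By Proposition \ref{prop:holonomy} it equals $\prod_j(-\tr\tilde\rho_\alpha(x_j))$. Both expressions satisfy the Kauffman relations at $A=-1$, so they agree on all links drawn in $R$.

In particular $\chi_w(x\cup x')=\chi_w(x)\chi_w(x')$ for real $w$, and for complex $w$ by analytic continuation. A multiplicative linear form on the skein algebra at $A=-1$ comes from a representation \cite{Bu,PS}. This gives $\rho_w$. The meridian traces are $-2$ by analytic continuation, and at $w=0$ we have $\alpha=\alpha^*$.
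\end{proof}

\subsection{The saddle point}
The exponent in \eqref{eq:integral} is, up to a constant,
$$\Theta(w)=\psi(w)+\I\sum_i\Bigl(\frac{t_iw_i^2}{4\pi}+w_i\Bigr).$$
Regard $\psi$ as a function of the $w_i^2$ and set $a_i(w)=\I t_i/4\pi+\partial\psi/\partial(w_i^2)$. The critical equations are $w_i=-\I/2a_i(w)$. For large $T$ the right hand side is a contraction near $0$, so there is a solution $w^*$. Write $a_i=a_i(w^*)$. Its real part is close to $-\tan(\alpha_i^*)/4\pi<0$. Therefore
\begin{equation}\label{eq:saddle}
w_i^*=-\frac{2\pi}{t_i}\bigl(1+O(T^{-1})\bigr),\qquad 0<\im w_i^*=-\frac{\re a_i}{2|a_i|^2}=O(t_i^{-2}).
\end{equation}
Taylor's formula in the variables $w_i^2$ gives, for $|w_i|\leq2\delta$,
\begin{equation}\label{eq:taylor}
\Theta(w)-\Theta(w^*)=\sum_ia_i(w_i-w^*_i)^2+O\Bigl(\delta^2\sum_i|w_i-w_i^*|^2\Bigr),
\end{equation}
with a constant independent of $t$. Fix $\delta$ so small that the error is at most half of $\sum|\re a_i|\,|w_i-w_i^*|^2$.

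Let $w_i$ go vertically from $-\pi$ to the height $\im w_i^*$, then horizontally, then vertically down to $\pi$. The denominators in \eqref{eq:integral} are at least $1$ on the vertical parts and exponentially close to $1$ on the horizontal part. By \eqref{eq:saddle} the Gaussian factors are bounded by $e^{O(N/T)}$ on the whole contour, and $\re\Theta(w^*)=O(T^{-2})$. So for large $T$, Lemma \ref{lem:asymp}--b shows that the part of the contour where some $|\re w_i|\geq\delta$ is exponentially negligible. The required size of $T$ does not depend on $x$.

On the remaining part $w-w^*$ is real. By \eqref{eq:taylor}, $\re\Theta$ has a unique and nondegenerate maximum there, at the critical point $w^*$. Laplace's method gives a complete expansion of \eqref{eq:integral}. Its leading coefficient is a nonzero constant times $b_{x,0}(w^*)\prod\sin w_i^*$, and this does not vanish for $x=\emptyset$. Dividing, we obtain the expansion in Theorem \ref{teo:main}, with
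$$c_0(x)=\prod_j\bigl(-\tr\rho(x_j)\bigr),\qquad\rho:=\rho_{w^*}.$$
The last assertion of Proposition \ref{prop:twist} gives in addition
\begin{equation}\label{eq:gamma}
\tr\rho(\gamma_i)=-2\cos w_i^*.
\end{equation}

\subsection{Identification of the representation}
As $T\to\infty$ the character of $\rho$ tends to that of $\rho_0$, which is irreducible. So we may take $\rho$ close to $\rho_0$.

The function $c_0$ is invariant under isotopy in $S^3\setminus K$ and satisfies the Kauffman relations at $A=-1$. It is therefore invariant under homotopy in $S^3\setminus K$. Since $\rho$ is irreducible, it factors through the surjection $\pi_1(\HH)\to\pi_1(S^3\setminus K)$. Composing with the Dehn filling map, we get a representation $\bar\rho:\pi_1(X)\to\PSL$ that extends $\rho$.

The group $\pi_1(X)$ is generated by $\pi_1(\HH)$ and one stable letter for each twice-punctured disc. This letter conjugates the group on one side of the disc to the group on the other side. These groups have irreducible images close to those under $\rho_0$. So the conjugating element of $\PSL$ is unique and depends continuously on the representation. Hence $\bar\rho$ is close to the holonomy of $X$, and it lies in Thurston's deformation space \cite{Th}.

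The cusps of $X$ coming from $K$ stay complete, because their meridians are parabolic. At the cusp $\gamma_i$, let $u_i$ and $v_i$ be the logarithmic holonomies of the meridian and the longitude. They tend to $0$ as $T\to\infty$. The filling slope is the meridian plus $k_i=\pm\lfloor|t_i|/2\rfloor$ longitudes. It is killed by $\bar\rho$, so $u_i+k_iv_i\in2\pi\I\Z$.

By \eqref{eq:gamma}, $v_i=\pm2\I w_i^*$. So $|k_iv_i|\to2\pi$ by \eqref{eq:saddle}. For large $T$ this forces
$$u_i+k_iv_i=\pm2\pi\I.$$
These are the equations of Thurston's hyperbolic Dehn filling theorem. Thus $S^3\setminus K$ is hyperbolic and $\rho$ lifts its holonomy. This proves Theorem \ref{teo:main}.\qed

\appendix
\section{Proof of Theorem \ref{teo:rigid}}\label{sec:rigid}

\subsection{The expansion has properties a--c}
Property a is clear. A small meridian multiplies the bracket by $-q^N-q^{-N}=2$, which gives b.

Let $\mathcal O$ be the skein algebra of $S^3\setminus K$ at $A=-1$. It is the coordinate ring of the character scheme \cite{Bu,PS}, and it is generated by finitely many loops $g_1,\dots,g_s$. We can represent these loops by a single reduced diagram. Write a loop as a word in the meridians of the edges. Draw the boundary of a thin disc with one finger for each letter. The finger passes over all edges on its way and ends by hooking around the required edge. The complement in $R$ of the discs already drawn stays connected, so all fingers can be chosen disjoint.

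Let $x_1,\dots,x_m$ be parallel copies of the $g_j$. For $I\subset\{1,\dots,m\}$ let $x_I$ be the union of the $x_i$ with $i\in I$. We must show that for fixed $k$ and large $m$,
\begin{equation}\label{eq:alternating}
\sum_Ic_k(x_I)\prod_{i\notin I}\bigl(-c_0(x_i)\bigr)=0.
\end{equation}

In Proposition \ref{prop:states}, a state of $x_I$ is a family of states $\sigma_i$ of the components. The number $c_\sigma$ is multiplicative. The vectors $\lambda_\sigma,a_\sigma$ and the degree in $y_0$ are additive. The exponent $e_\sigma$ is a sum of terms that depend on one or two of the $\sigma_i$. This is because the arcs of one component affect the weights of another only by multiplying variables by powers of $q$.

The expansions of Section \ref{sec:proof} show that a state contributes $c_\sigma y^{\lambda_\sigma}e^{\I a_\sigma\cdot\varphi}\,\Pi_k(e_\sigma,\lambda_\sigma,a_\sigma)$ to $c_k$. Here $y$ and $\varphi$ are taken at the saddle point, and $\Pi_k$ is a polynomial that does not depend on the diagram. We keep $y_0$ as a formal variable and take the constant term in $y_0$ at the end.

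Expand $\Pi_k$ into terms, each depending on the states of a set $J$ of at most $2\deg\Pi_k$ components. In \eqref{eq:alternating}, each component $x_i$ outside $J$ then contributes its symbol minus $c_0(x_i)$. This is a polynomial in $y_0$ without constant term. The components in $J$ contribute a pole in $y_0$ of order at most a constant times $|J|$, since each is a copy of some $g_j$. So the constant term vanishes for large $m$. This proves c.

\subsection{Uniqueness}
Suppose that two invariants satisfy a--c and differ. The leading coefficient of their difference is a nonzero linear form $L$ on $\mathcal O$, with $L(1)=0$. Let $\mathfrak m\subset\mathcal O$ be the maximal ideal of the character of $\rho$. By c, $L$ vanishes on $\mathfrak m^m$ for some $m$. By b, it vanishes on the ideal $\mathfrak j$ generated by the functions $\tr+2$ of the meridians.

The character scheme is smooth at $\rho$, and the traces of the meridians are local coordinates there \cite[Appendix B]{BP}. Hence $\mathfrak j+\mathfrak m^m=\mathfrak m$. So $L=0$, a contradiction.

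Finally, write $\Phi$ as a series in $\pi\I\hbar$. Apply to its coefficients an automorphism of $\C$ that fixes the traces of $\rho$. Properties a--c are preserved, so the coefficients are fixed. They therefore lie in the field generated by these traces.\qed

\end{document}
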